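\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\CC}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\later}{$\star$}
\DeclareMathOperator{\tww}{tww}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Tight Bounds for Neighborhood Complexity and Twin-Width\\
in Hereditary Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{speed} of a graph class counts its labeled $n$-vertex members. Its
\emph{neighborhood complexity} is the largest number of distinct traces that
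neighborhoods in one member leave on a set of $n$ vertices. We prove two tight
bounds for these parameters. First, for every real $c>1$, the largest
neighborhood complexity of a hereditary class of speed $\Oh((n!)^c)$ has order
exactly $(n\log n)^c$. This settles a problem of Sylvester, Zamaraev, and
Zhukovskii, who showed that the answer is linear for $c=1$, and placed it
between $n^{1+\eps^2/64}$ and $n^{1+\eps+o(1)}$ for $c=1+\eps<2$. More
generally, for speed $n!\,g(n)^n$ with $\log g$ concave in $\log n$, the answer
has order $m\cdot g(m)$, where $m=n\log g(n)$. Second, for every real $d>1$, the
largest twin-width of an $n$-vertex graph with $\Oh(|A|^d)$ traces on every set
$A$ has order exactly $n^{1-1/(2d)}$.
\end{abstract}

\section{Introduction}

For a graph class $\CC$, let $\CC_n$ be the set of graphs in $\CC$ with vertex
set $[n]=\{1,\dots,n\}$. The function $n\mapsto|\CC_n|$ is the \emph{speed} of
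$\CC$. A basic question about \emph{hereditary} classes, those closed under
isomorphism and induced subgraphs, is which structural properties follow from a
bound on the speed alone.

The slowest hereditary classes fall into constant, polynomial, exponential, and
factorial layers~\cite{SZ,BBW}, and the first three layers have exact structural
descriptions. The factorial layer, with speeds $2^{\Theta(n\log n)}$, is much
richer. It contains planar graphs, interval graphs, and graphs of maximum degree
three. Near its bottom lie the \emph{small} classes, the hereditary classes of
speed at most $n!\,2^{\Oh(n)}$. These include all hereditary classes of bounded
twin-width~\cite{twwII}.

One parameter that the speed does control is neighborhood complexity. The
\emph{trace} of a vertex $v$ on a set $A$ is $N(v)\cap A$, and the
\emph{neighborhood complexity} of $\CC$ is the function
\[
 \nu_\CC(n)\coloneqq\max\Big\{\big|\{N_G(v)\cap A: v\in V(G)\}\big|
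 \;:\; G\in\CC,\ A\subseteq V(G),\ |A|\le n\Big\}.
\]
Bonnet, Duron, Sylvester, and Zamaraev~\cite{BDSZ} proved that small classes
satisfy $\nu_\CC(n)=\Oh(n\log n)$, and conjectured a linear bound. Sylvester,
Zamaraev, and Zhukovskii~\cite{SZZ} recently proved this conjecture. They also
considered hereditary classes of speed $\Oh((n!)^{1+\eps})$ for $0<\eps<1$. For
these they proved $\nu_\CC(n)\le n^{1+\eps+o(1)}$, constructed examples with
$\nu_\CC(n)=\Omega(n^{1+\eps^2/64})$, and asked to close the gap.

\begin{problem}[\cite{SZZ}]\label{prob}
How large can the neighborhood complexity of a hereditary class of speed
$\Oh((n!)^{1+\eps})$ be?
\end{problem}

This paper makes two contributions.
\begin{description}
\item[Result I:] We solve Problem~\ref{prob} up to a constant factor. The
solution is a single formula for all regular speeds from $n!$ to the top of the
factorial layer.
\item[Result II:] We determine, again up to a constant factor, how large the
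twin-width of a graph with polynomial neighborhood complexity can be.
\end{description}
Precise statements follow, together with their relation to earlier work.

\paragraph{Neighborhood complexity.}
We write speeds in the form $n!\,g(n)^n$. Call a function
$g\colon[1,\infty)\to[e,\infty)$ \emph{admissible} if $\ln g(x)$ is a
nondecreasing concave function of $\ln x$. For admissible $g$, put
\[
 \ell(x)\coloneqq\ln g(x)\qquad\text{and}\qquad
 T(x)\coloneqq x\,\ell(x)\cdot g\big(x\,\ell(x)\big).
\]

\begin{theorem}\label{thm:main}
Let $g$ be admissible.
\begin{enumerate}
\item[(i)] Every hereditary class $\CC$ with
$|\CC_n|\le n!\,g(n)^n\,2^{\Oh(n)}$ satisfies $\nu_\CC(n)=\Oh(T(n))$.
\item[(ii)] For every $\delta>0$ there is a hereditary class $\CC$ of bipartite
graphs with $\nu_\CC(n)=\Omega(T(n))$ and $|\CC_n|\le n!\,(\delta g(n))^n$ for
all sufficiently large $n$.
\end{enumerate}
\end{theorem}

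\noindent The lower bound in (ii) holds for all large $n$, and not only along a
subsequence. Taking $g(x)=e\,x^{c-1}$ and $\delta=e^{-c}$ solves
Problem~\ref{prob}.

\begin{corollary}\label{cor:power}
Let $c>1$ be real. Every hereditary class of speed $\Oh((n!)^c)$ has
neighborhood complexity $\Oh((n\log n)^c)$, and some such class has neighborhood
complexity $\Omega((n\log n)^c)$.
\end{corollary}

So the logarithmic factor that was removed in~\cite{SZZ} for $c=1$ is necessary
for every $c>1$. Theorem~\ref{thm:main} describes the transition between the two
cases:
\[
\begin{array}{c|c}
 \text{speed, up to a factor }2^{\Oh(n)} &
 \text{largest neighborhood complexity}\\ \hline
 n! & \Theta(n)\quad\text{\cite{SZZ}}\\
 n!\,(\log n)^{an},\ a>0 & \Theta\big(n(\log n)^a\log\log n\big)\\
 n!\,e^{n\sqrt{\ln n}} & \Theta\big(n\,e^{\sqrt{\ln n}}\sqrt{\log n}\big)\\
 (n!)^c,\ c>1 & \Theta\big((n\log n)^c\big)
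\end{array}
\]

The upper bound in the last row can also be obtained from the counting argument
of~\cite{BDSZ}, so the new part of Corollary~\ref{cor:power} is the
construction. That argument gives a factor $\log n$ in place of $\log g(n)$,
which is too weak for the other rows. Our proof of (i) follows the plan
of~\cite{SZZ}: describe neighborhoods by small defects, find a subgraph with few
automorphisms, and count its extensions. We carry it out through one search in a
hypergraph, which needs no case distinction and gives the optimal dependence on
$g$. The classes in (ii) are hereditary closures of incidence graphs of random
hypergraphs. Closures of sparse random graphs were used to build classes of
controlled speed in~\cite{HH,unwieldy}.

\paragraph{Twin-width.}
Twin-width, introduced by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{twwI},
can be linear in the number of vertices. Biedl, LaGrange, and
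Spirkl~\cite{BLS} showed that it is sublinear for graphs of bounded
VC-dimension, which are the graphs of polynomial neighborhood complexity. We find
the exact order of growth in terms of the degree of the polynomial. Say that a
graph is \emph{$(c,d)$-bounded} if its vertices have at most $c|A|^d$ traces on
every nonempty vertex set $A$.

\begin{theorem}\label{thm:tww}
Let $d>1$ be real. For every $c$, all $(c,d)$-bounded $n$-vertex graphs have
twin-width $\Oh_{c,d}(n^{1-1/(2d)})$. For some $c=c(d)$ and all large $n$, there
are $(c,d)$-bounded $n$-vertex graphs of twin-width $\Omega(n^{1-1/(2d)})$.
\end{theorem}

The lower bound rests on the twin-width of random graphs, determined by Ahn,
Chakraborti, Hendrey, Kim, and Oum~\cite{ACHKO}. The theorem and its proof have
the following consequences.

\begin{corollary}\label{cor:tww}
The largest twin-width of an $n$-vertex graph
\begin{itemize}
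\item of VC-dimension at most $d$ is $\Oh_d(n^{1-1/(2d)})$ for $d\ge2$, and
$\Omega(n^{1-1/(2d-6)})$ for $d\ge5$;
\item from a hereditary class of speed $\Oh((n!)^c)$, with $c\ge1$, is at most
$n^{1-1/(2c)+o(1)}$;
\item from a monadically dependent class is at most $n^{1/2+o(1)}$.
\end{itemize}
\end{corollary}

\noindent The last item uses the theorem of Dreier, M\"ahlmann, McCarty,
Pilipczuk, and Toru\'nczyk~\cite{DMMPT} that monadically dependent classes
satisfy $\nu_\CC(n)\le n^{1+o(1)}$. The first item leaves the exact exponent for
a given VC-dimension open.

\section{Neighborhood Complexity}\label{sec:nc}

This section proves Theorem~\ref{thm:main}. Statements marked with \later{} are
standard or routine, and their proofs are in the appendix.

\paragraph{Admissible functions.}
For $x>1$ put $\eps(x)\coloneqq\ell(x)/\ln x$, so that $g(x)=x^{\eps(x)}$. Put
also $h(x)\coloneqq x\,g(x)$, so that $T(x)=h(x\ell(x))$. The functions
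$g,\ell,h,T$ are nondecreasing, and $\ell\ge1$.

\begin{lemma}[\later]\label{lem:growth}
The function $\eps$ is nonincreasing, and for all $x>1$ and $y\ge1$,
\[
 g(xy)\le g(x)\,y^{\eps(x)}\qquad\text{and}\qquad
 T(xy)\le T(x)\,y^{(1+1/\ln x)(1+\eps(x))}.
\]
\end{lemma}

\paragraph{Set systems and Hamming graphs.}
A family $\mathcal F$ of subsets of $A$ \emph{shatters} $X\subseteq A$ if every
subset of $X$ equals $F\cap X$ for some $F\in\mathcal F$. Its
\emph{VC-dimension} is the largest size of a shattered set. The VC-dimension of
a graph is that of its family of neighborhoods. The \emph{Hamming graph} of
$\mathcal F$ joins two members when they differ in exactly one element.

\begin{lemma}[Haussler, Littlestone, and Warmuth~\cite{HLW}]\label{lem:hlw}
If a finite family $\mathcal F$ has VC-dimension at most $d$, then its Hamming
graph has at most $d|\mathcal F|$ edges.
\end{lemma}

We need the following consequence, which is the main step in the proof of
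Haussler's packing lemma~\cite{Haussler}.

\begin{lemma}[\later]\label{lem:resample}
Let $\mathcal F$ be a nonempty family of VC-dimension at most $d$ on an
$n$-element set $A$, and let $0\le s<n$. Choose uniformly at random an
$s$-element set $S\subseteq A$, then $F\in\mathcal F$, and then
$F'\in\mathcal F$ subject to $F'\cap S=F\cap S$. Then
$\EE\,|F\triangle F'|\le 2dn/(s+1)$.
\end{lemma}

\paragraph{Overview.}
Suppose that a set $A$ of $n$ vertices carries $\lambda n$ traces. Adding to $A$
any $q$ vertices with distinct traces gives about $(\lambda n/q)^q$ induced
subgraphs. If these were rigid and pairwise non-isomorphic, the bound on the
speed would give, up to a factor $2^{\Oh(n+q)}$,
\[
 (\lambda n/q)^q\ \lesssim\ g(n+q)^{n+q}.
\]
The vertices of $A$ contribute a factor $g^n$ to the right side and nothing to
the left. This factor becomes harmless only when $q$ is about $n\ln g$, and then
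the inequality reads $\lambda n=\Oh(T(n))$. This is the source of the logarithm.

For the upper bound we must control the isomorphisms, of which there could be
$n!$. We first encode many traces as small edges of a hypergraph
(Lemma~\ref{lem:sparse}). We then find a dense part of this hypergraph that is
made rigid by few edges and few colors (Lemma~\ref{lem:core}), and count its
extensions (Lemma~\ref{lem:count}). For the lower bound we show that the
calculation above is accurate for random hypergraphs, at all scales at once.

\paragraph{From traces to a hypergraph.}
The first step writes many neighborhoods as small modifications of a few others.

\begin{lemma}\label{lem:sparse}
Let $\lambda\ge400$, let $G$ be a graph, and let $A$ be inclusion-minimal among
the nonempty vertex sets that carry at least $\lambda|A|$ traces. Put $n=|A|$.
There are a set $S\subseteq A$ and disjoint sets $Z,B\subseteq V(G)\setminus A$
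such that:
\begin{enumerate}
\item[(a)] $|Z|\le n$, and the vertices of $Z$ have distinct traces on $S$;
\item[(b)] $|B|\ge\lambda n/4$, and the vertices of $B$ have distinct traces on
$A$;
\item[(c)] each $b\in B$ has the same trace on $S$ as some $z(b)\in Z$, and the
set $D(b)\coloneqq\big(N(b)\triangle N(z(b))\big)\cap A$ has at most
$4\lambda^2$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B_0\subseteq V(G)\setminus A$ with distinct traces on $A$ and
$|B_0|\ge(\lambda-1)n$. Let $\mathcal F$ be the family of these traces. If
$\mathcal F$ shatters a set of size $k\ge6$, then minimality of $A$, applied to
a subset of size $k-1$, gives $k(k-1)\le2^{k-1}<\lambda(k-1)$. So $\mathcal F$
has VC-dimension at most $\lambda$.

Let $S$ be a random subset of $A$ of size $s=\lfloor n/\lambda\rfloor$, and
partition $B_0$ by the trace on $S$. By minimality there are at most
$\max(1,\lambda s)\le n$ parts. Let $Z$ contain one uniformly random vertex of
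each part, and let $z(b)$ be the one chosen in the part of $b$. By
Lemma~\ref{lem:resample}, the average of $|D(b)|$ over $b\in B_0$ has expectation
at most $2\lambda n/(s+1)\le2\lambda^2$. Fix $S$ and $Z$ for which this average
is at most $2\lambda^2$. Let $B$ consist of all $b\in B_0\setminus Z$ with
$|D(b)|\le4\lambda^2$. By Markov's inequality,
$|B|\ge(\lambda-1)n/2-n\ge\lambda n/4$.
\end{proof}

\paragraph{A rigid core.}
The edges of a \emph{hypergraph} are distinct nonempty sets of vertices. The next
lemma is a hypergraph counterpart of the bounded-degree spanning trees used
in~\cite{monotone,SZZ}. We do not bound the degrees in the core. We only bound
the number of edges that each vertex selects, and record in the color of an edge
which of its vertices selected it.

\begin{lemma}\label{lem:core}
Let $\rho>0$ be real and let $R$ be a positive integer. Consider a hypergraph on
a nonempty set $V$ with at least $\rho|V|$ edges, each of size at most $R$.
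There are
\begin{itemize}
\item a nonempty set $U\subseteq V$ that contains at least $\rho|U|/2$ edges,
\item a set $K$ of fewer than $|U|$ of these edges, and
\item colorings of $U$ with $R+1$ colors and of $K$ with $2R$ colors,
\end{itemize}
such that the identity is the only color-preserving automorphism of the
hypergraph $(U,K)$.
\end{lemma}

\begin{proof}
Let $W$ be a minimal nonempty subset of $V$ containing at least $\rho|W|$ edges,
and discard all edges not contained in $W$. By minimality,
\begin{equation}\label{eq:meet}
 \text{every set $X\subseteq W$ meets at least $\rho|X|$ edges.}
\end{equation}
We build a list $w_1,w_2,\dots$ of distinct vertices.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{The search.} List an arbitrary vertex $w_1\in W$ and give it color $0$.
For $i=1,2,\dots$, as long as $w_i$ exists, perform \emph{step $i$}: for $t=1$
and then for $t=2$, if some edge $f$ contains both $w_i$ and an unlisted vertex,
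\begin{enumerate}
\item select one such edge $f$ and give it the color $(j(f),t)$, where
$j(f)\coloneqq|f\cap\{w_1,\dots,w_i\}|$;
\item append the unlisted vertices of $f$ to the list, and give them distinct
colors from $[R]$.
\end{enumerate}
\end{minipage}}
\end{center}

Let $U$ be the set of listed vertices and $K$ the set of selected edges. Each
selection lengthens the list, so $|K|<|U|$. Hence at least $|U|/2$ vertices $w_i$
select fewer than two edges. Every edge through such a vertex lies inside $U$. By
\eqref{eq:meet}, the set $U$ contains at least $\rho|U|/2$ edges.

Let $\pi$ be a color-preserving automorphism of $(U,K)$. It fixes $w_1$, the only
vertex of color $0$. Suppose that it fixes every vertex listed before step $i$;
these include $w_1,\dots,w_i$. An edge $f\in K$ was selected by its $j(f)$-th
vertex in the order of the list. So the edges selected in step $i$ are exactly
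those $f\in K$ with
\[
 w_i\in f\qquad\text{and}\qquad|f\cap\{w_1,\dots,w_i\}|=j(f).
\]
This condition is invariant under $\pi$. The at most two edges satisfying it have
different colors, so $\pi$ maps each of them to itself. The vertices appended by
the first edge have distinct colors, and its other vertices are fixed, so all its
vertices are fixed. The same then holds for the second edge. By induction, $\pi$
is the identity.
\end{proof}

\paragraph{Counting extensions.}
The following form of the upper bound makes no assumption on the speed.

\begin{lemma}\label{lem:count}
There is an absolute constant $a>0$ with the following property. If $\CC$ is
hereditary and $\nu_\CC(n)\ge\lambda n$ for some $n\ge1$ and $\lambda\ge400$,
then
\[
 |\CC_m|\ \ge\ m!\,\Big(\frac{a\lambda}{\ln\lambda}\Big)^m
 \qquad\text{for some }1\le m\le4n\ln\lambda .
\]
\end{lemma}

\begin{proof}
Some $G\in\CC$ has a set $A$ as in Lemma~\ref{lem:sparse} with $|A|\le n$. Let
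$S,Z,B$ be given by that lemma. To each $b\in B$ assign the edge
\[
 f(b)\coloneqq\{z(b)\}\cup D(b)\ \subseteq\ Z\cup(A\setminus S).
\]
The edge $f(b)$ determines the trace of $b$ on $A$, so $f$ is injective. We
obtain a hypergraph with at most $2|A|$ vertices and at least $\lambda|A|/4$
edges, each of size at most $R\coloneqq\lfloor5\lambda^2\rfloor$. Apply
Lemma~\ref{lem:core} with $\rho=\lambda/8$ to get $U$, $K$, and their colorings.
Put $u\coloneqq|U|\le2n$ and
\[
 B_K\coloneqq\{b\in B:f(b)\in K\},\qquad
 B'\coloneqq\{b\in B\setminus B_K:f(b)\subseteq U\}.
\]
Then $|B_K|<u$ and $|B'|\ge\lambda u/16-u\ge\lambda u/32$.

Let $S'$ be an inclusion-minimal subset of $S$ on which the vertices of $U\cap Z$
have distinct traces. By minimality, the vertices of $S'$ have distinct traces on
$U\cap Z$. Also, adding the vertices of $S'$ one by one strictly refines the
partition of $U\cap Z$ by traces each time, so $|S'|\le u$.

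Put $q\coloneqq\lceil u\ln\lambda\rceil$. Since $\lambda\ge400$, we have
$q\le2u\ln\lambda\le\lambda u/32$. For a $q$-element set $J\subseteq B'$, let
$G_J$ be the subgraph of $G$ induced by the five disjoint sets
\begin{equation}\label{eq:roles}
 S',\qquad U\cap A,\qquad U\cap Z,\qquad B_K,\qquad J.
\end{equation}
All graphs $G_J$ belong to $\CC$ and have the same number $m$ of vertices, where
\[
 q\le m\le q+3u\le2u\ln\lambda\le4n\ln\lambda .
\]
Mark every vertex of $G_J$ with its \emph{role}, that is, the position in
\eqref{eq:roles} of the set containing it. In addition, mark each vertex of $U$
with its color, and each $b\in B_K$ with the color of $f(b)$.

\begin{claim}\label{clm:rigid}
If $\pi\colon G_J\to G_{J'}$ is an isomorphism preserving all marks, then $J=J'$
and $\pi$ is the identity.
\end{claim}

\begin{proof}
Let $b\in B_K\cup J$, so that $f(b)\subseteq U$. Then $z(b)$ is the only vertex
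of $U\cap Z$ with the same trace on $S'$ as $b$. The set $D(b)$ consists of the
vertices of $U\cap A$ adjacent to exactly one of $b$ and $z(b)$. These
descriptions use only adjacencies and roles, and they hold in $G_{J'}$ as well.
Hence $f(\pi(b))=\pi(f(b))$.

It follows that $\pi$ restricts to a color-preserving automorphism of $(U,K)$, so
it fixes $U$ pointwise. Therefore $f(\pi(b))=f(b)$, and so $\pi(b)=b$, for all
$b\in B_K\cup J$. Finally, $\pi$ fixes the vertices of $S'$, because they have
distinct traces on $U\cap Z$.
\end{proof}

By Claim~\ref{clm:rigid}, the $\binom{|B'|}{q}\,m!$ choices of a set $J$ and a
bijection $V(G_J)\to[m]$ give distinct marked graphs on $[m]$. A graph on $[m]$
can be marked in this manner in at most
$5^m(R+1)^u(2R)^u\le5^m\lambda^{5u}$ ways. Moreover,
\[
 \binom{|B'|}{q}\ \ge\ \Big(\frac{\lambda}{64\ln\lambda}\Big)^{q}
 \ \ge\ \Big(\frac{\lambda}{64\ln\lambda}\Big)^{m}\lambda^{-3u}.
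\]
Since $\lambda^u\le e^q\le e^m$, the lemma holds with $a=1/(320e^8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $C$ satisfy $|\CC_m|\le m!\,(Cg(m))^m$ for all $m\ge1$. Fix $n\ge3$ and put
$\lambda\coloneqq\nu_\CC(n)/n$. As $T(n)\ge n$, we may assume $\lambda\ge400$.
Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:lambda}
 \lambda\ \le\ (C/a)\,\ln\lambda\cdot g(4n\ln\lambda).
\end{equation}
By Lemma~\ref{lem:growth}, $g(4n\ln\lambda)\le g(n)(4\ln\lambda)^{\eps(3)}$.
Taking logarithms in \eqref{eq:lambda}, we get
$\ln\lambda\le\ell(n)+\Oh(\ln\ln\lambda)$, and hence $\ln\lambda=\Oh(\ell(n))$.
Substituting this into \eqref{eq:lambda} and using Lemma~\ref{lem:growth} again
yields $\lambda=\Oh\big(\ell(n)\,g(n\ell(n))\big)$, as required.
\end{proof}

\paragraph{The construction.}
We use one random hypergraph for each power of two. Infinitely many of them
contribute to $\CC_m$, so we count their subgraphs in two ways. The sparse ones
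are counted all together, without reference to any hypergraph. For the dense
ones, the expected counts form a convergent series.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $g$ is bounded, take the graphs of maximum degree at most one. Their speed is
$n^{n/2}2^{\Oh(n)}$ and their neighborhood complexity is linear. From now on
assume that $g$, and hence $\ell$, tends to infinity.

Let $\eps_\infty\ge0$ be the limit of $\eps(x)$, and put
\[
 r\coloneqq\lfloor\eps_\infty\rfloor+2,\qquad
 \eta\coloneqq\frac{r-1-\eps_\infty}{2}>0,\qquad
 \kappa\coloneqq\frac{\min(\delta,1)}{36\,(4r)^r}.
\]
Since $\eps(v)\ge\eps_\infty\ge r-2$, for all $v>1$ we have
\begin{equation}\label{eq:Tlow}
 T(v)\ \ge\ \ell(v)\,v\,g(v)\ \ge\ \ell(v)\,v^{r-1}.
\end{equation}
Choose an integer $v_0\ge3r$ such that all $v\ge v_0$ satisfy
\begin{equation}\label{eq:large}
\begin{gathered}
 r-1-\eps(v)\ge\eta,\qquad \ln v>r/\eta,\qquad \ell(v)\ge2+r(r+2)/\eta,\\
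 \kappa\,\ell(v)\ge2^r,\qquad g(v)^{-1/4}\le\kappa,\qquad T(v)\le v^r.
\end{gathered}
\end{equation}
The last condition can be met because, for large $v$, Lemma~\ref{lem:growth}
gives $T(v)\le v^{r-\eta}\ell(v)^r$, while $\ell(v)=\Oh(\ln v)$.

For each power of two $N\ge v_0$, let $H_N$ be the random hypergraph on $[N]$ in
which each $r$-element set is an edge independently with probability
\[
 p_N\coloneqq\kappa\,T(N)/N^r .
\]
Let $\CC$ consist of all graphs isomorphic to an induced subgraph of the
vertex--edge incidence graph of some $H_N$. This is a hereditary class of
bipartite graphs.

The number of edges of $H_N$ is binomial with mean $\Theta(T(N))=\Omega(N)$. By
Chebyshev's inequality and the Borel--Cantelli lemma, almost surely it is at
least half its mean for all large $N$. Distinct edges have distinct traces on
$[N]$. Given a large $n$, choose $N$ with $n/2<N\le n$. By
Lemma~\ref{lem:growth}, $T(n)=\Oh(T(N))$. So almost surely
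$\nu_\CC(n)=\Omega(T(n))$.

It remains to bound the speed. Let $X(v,t)$ be the number of sequences of $t$
distinct $r$-element subsets of $[v]$ whose members are all mapped to edges of
$H_N$ by one injection $[v]\to[N]$, for some $N$.

\begin{claim}\label{clm:patterns}
For $v\ge v_0$ and $t\ge0$, we have
$\EE X(v,t)\le2\,v^v\,g(v)^{v/2}\,(\kappa T(v))^t$.
\end{claim}

\begin{proof}
Write $\eps=\eps(v)$. First suppose that $(r-1-\eps)t\le(1+\eps/2)v$. Counting
all sequences and using \eqref{eq:Tlow} and \eqref{eq:large}, we get
\[
 X(v,t)\le v^{rt}=v^{(r-1-\eps)t}\,\big(v\,g(v)\big)^t
 \le v^v\,g(v)^{v/2}\,(\kappa T(v))^t .
\]

Now suppose that $(r-1-\eps)t>(1+\eps/2)v$, and put
$\alpha\coloneqq r-(1+1/\ln v)(1+\eps)$. By \eqref{eq:large},
\[
 \alpha\ \ge\ r-1-\eps-\frac r{\ln v}\ \ge\
 (r-1-\eps)\Big(1-\frac{r}{\eta\ln v}\Big).
\]
Since $\eps=\ell(v)/\ln v\le r$, it follows that
\[
 \alpha t\ \ge\ v\Big(1+\frac\eps2\Big)\Big(1-\frac r{\eta\ln v}\Big)
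 \ \ge\ v+\frac{v}{2\ln v}\Big(\ell(v)-\frac{r(r+2)}\eta\Big)\ \ge\ v+1 .
\]
Consider a power of two $N=vy$ with $y\ge1$. By Lemma~\ref{lem:growth}, the
expected number of sequences contributed by $H_N$ is at most
\[
 N^v\,(v^rp_N)^t=v^vy^v\big(\kappa\,T(vy)\,y^{-r}\big)^t
 \le v^v(\kappa T(v))^t\,y^{v-\alpha t}\le v^v(\kappa T(v))^t\cdot\frac vN .
\]
The sum of $v/N$ over all powers of two $N\ge v$ is at most $2$.
\end{proof}

For a graph in $\CC_m$, fix an embedding into an incidence graph. It splits $[m]$
into $v$ vertices that represent hypergraph vertices, $t$ vertices that represent
edges and have degree $r$, and $m-v-t$ vertices that represent edges and have
smaller degree. There are at most $3^m$ such splittings. At most
$2^{(v_0+1)m}$ graphs arise with $v<v_0$. If $v\ge v_0$, the neighborhoods of the
vertices of the second kind can be chosen in at most $X(v,t)$ ways. Each
neighborhood of a vertex of the third kind can be chosen in at most
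$(v+1)^{r-1}\le\kappa T(v)$ ways, by \eqref{eq:Tlow} and \eqref{eq:large}. So for
$m\ge v_0$, Claim~\ref{clm:patterns} gives
\begin{equation}\label{eq:speed}
 \EE|\CC_m|\ \le\ 2^{(v_0+1)m}+2\cdot3^m\max_{v_0\le v\le m}
 \big(v\,g(v)^{1/2}\big)^v\,(\kappa T(v))^{m-v}.
\end{equation}

Fix $v$ in this range and put $y\coloneqq v\ell(v)/m$. By
Lemma~\ref{lem:growth} and \eqref{eq:large},
\[
 T(v)=h(my)\le h(m)\max(1,y)^r\qquad\text{and}\qquad
 v\,g(v)^{1/2}\le\kappa\,h(m)\,g(v)^{-1/4}.
\]
As $g(v)^{-v/4}=e^{-my/4}$, the expression maximized in \eqref{eq:speed} is at
most
\[
 \Big(\kappa\,h(m)\,\max(1,y)^r\,e^{-y/4}\Big)^m
 \ \le\ \big(\kappa\,(4r)^r\,h(m)\big)^m
 \ \le\ m!\,\Big(\frac{e\,\delta\,g(m)}{36}\Big)^m .
\]
Thus $\EE|\CC_m|\le2^{-m}\,m!\,(\delta g(m))^m$ for large $m$. By Markov's
inequality and the Borel--Cantelli lemma, almost surely
$|\CC_m|\le m!\,(\delta g(m))^m$ for all large $m$. Any outcome with both
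almost-sure properties gives the required class.
\end{proof}

\section{Twin-Width}\label{sec:tww}

We turn to Theorem~\ref{thm:tww} and Corollary~\ref{cor:tww}, starting with the
definitions.

\paragraph{Contraction sequences.}
Two disjoint vertex sets are \emph{mixed} if there is both an edge and a non-edge
between them. A \emph{contraction sequence} of $G$ starts with the partition of
$V(G)$ into singletons and merges two parts at a time until one is left. Its
\emph{width} is the largest number of parts mixed with a single part at any time.
The \emph{twin-width} $\tww(G)$ is the least width of a contraction sequence.

\paragraph{Short orders.}
The \emph{length} of an order $v_1,\dots,v_n$ of $V(G)$ is
$\sum_{i<n}|N(v_i)\triangle N(v_{i+1})|$.

\begin{lemma}\label{lem:order}
If $G$ has an order of length $L$, then $\tww(G)\le2\sqrt L+1$.
\end{lemma}

\begin{proof}
Going from left to right, split the order into maximal intervals of length at
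most $\sqrt L$. Every interval except the last has length more than $\sqrt L$
once the next vertex is added. So there are at most $\sqrt L+1$ intervals.

Contract each interval into one part, adding its vertices from left to right. At
all times, at most $\sqrt L+1$ parts are not singletons. Two singletons are never
mixed. If a singleton $\{w\}$ is mixed with a part $P$, then
$w\in N(v_i)\triangle N(v_{i+1})$ for two consecutive vertices of $P$, and there
are at most $\sqrt L$ such $w$. Thus every part is mixed with at most
$2\sqrt L+1$ others. Finish by merging the at most $\sqrt L+1$ remaining parts
arbitrarily.
\end{proof}

Short orders are closely related to Welzl's spanning paths of low crossing
number~\cite{Welzl}. We need only the total length, which follows directly from
the packing lemma.

\begin{lemma}[Haussler~\cite{Haussler}; see also {\cite[Lemma 5.14]{Mat}}]
\label{lem:packing}
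For all real $c,d\ge1$ there is $C$ with the following property. Suppose that a
family $\mathcal F$ on an $n$-element set has at most $c|A|^d$ distinct
intersections with every nonempty subset $A$. If any two members of $\mathcal F$
differ in at least $\Delta$ elements, where $1\le\Delta\le n$, then
$|\mathcal F|\le C(n/\Delta)^d$.
\end{lemma}

\paragraph{Random graphs.}
The lower bounds use the binomial random graph $G(n,p)$. Part (a) below is a
special case of a theorem of~\cite{ACHKO}; a proof is included for completeness.

\begin{lemma}[\later]\label{lem:random}
Let $d>1$ be real and let $G=G(n,n^{-1/d})$. With probability tending to one:
\begin{enumerate}
\item[(a)] $\tww(G)=\Omega(n^{1-1/(2d)})$;
\item[(b)] $G$ is $(c,d)$-bounded, for a constant $c=c(d)$;
\item[(c)] if $d$ is an integer, then $G$ has VC-dimension at most $d+3$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tww}]
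Let $G$ be a $(c,d)$-bounded graph on $n$ vertices, and call
$|N(u)\triangle N(v)|$ the distance between $u$ and $v$. By
Lemma~\ref{lem:packing}, any $m\ge2$ vertices include two at distance at most
$n(C/m)^{1/d}$. Starting with all vertices, repeatedly join such a pair and set
one of its members aside. This gives a tree on $V(G)$ of total length at most
\[
 \sum_{m=2}^n n\,(C/m)^{1/d}=\Oh_{c,d}(n^{2-1/d}).
\]
By the triangle inequality, a depth-first order of this tree has at most twice
that length. Lemma~\ref{lem:order} now gives the upper bound. The lower bound is
Lemma~\ref{lem:random}(a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tww}]
By the Sauer--Shelah lemma~\cite{Sauer,Shelah}, a graph of VC-dimension at most
$d$ is $(2^d,d)$-bounded, which gives the first upper bound. For the lower bound,
apply Lemma~\ref{lem:random}(a) and (c) with $d-3$ in place of $d$. For the second
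item, Corollary~\ref{cor:power} allows us to apply Theorem~\ref{thm:tww} with
every $d>c$. For the third, \cite{DMMPT} allows every $d>1$.
\end{proof}

\appendix

\section{Neighborhood Complexity}

Here are the two proofs deferred from Section~\ref{sec:nc}.

\subsection{Growth of admissible functions}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
The function $\varphi(t)=\ell(e^t)$ is concave on $[0,\infty)$ with
$\varphi(0)>0$, so $\varphi(t)/t$ is nonincreasing. Thus $\eps$ is nonincreasing,
and
\[
 g(xy)=(xy)^{\eps(xy)}\le(xy)^{\eps(x)}=g(x)\,y^{\eps(x)}.
\]
Taking logarithms gives
$\ell(xy)\le\ell(x)(1+\ln y/\ln x)\le\ell(x)\,y^{1/\ln x}$. Since
$x\ell(x)\ge x$, we conclude that
\[
 T(xy)\le h\big(x\ell(x)\cdot y^{1+1/\ln x}\big)
 \le T(x)\,y^{(1+1/\ln x)(1+\eps(x))}.\qedhere
\]
\end{proof}

\subsection{Resampling along Hamming edges}

\begin{proof}[Proof of Lemma~\ref{lem:resample}]
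Let $x$ be uniform in $A\setminus S$, and condition on the set $Q=S\cup\{x\}$.
Then $x$ is uniform in $Q$. Let $\mu$ be the distribution of $F\cap Q$, and let
$E$ be the edge set of the Hamming graph of its support. We have
$x\in F\triangle F'$ exactly when $F\cap Q$ and $F'\cap Q$ form an edge of $E$.
Hence
\[
 \Pr(x\in F\triangle F'\mid Q)
 =\frac1{s+1}\sum_{\{P,P'\}\in E}\frac{2\mu(P)\mu(P')}{\mu(P)+\mu(P')}
 \le\frac2{s+1}\sum_{\{P,P'\}\in E}\min\big(\mu(P),\mu(P')\big).
\]
The last sum is the integral over $\tau>0$ of the number of Hamming edges within
the family $\{P:\mu(P)>\tau\}$. This family has VC-dimension at most $d$. By
Lemma~\ref{lem:hlw}, the sum is at most
$d\int_0^\infty|\{P:\mu(P)>\tau\}|\,\mathrm d\tau=d$. Therefore
$\EE|F\triangle F'|=(n-s)\Pr(x\in F\triangle F')\le2dn/(s+1)$.
\end{proof}

\section{Twin-Width}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Put $p=n^{-1/d}$, and let $n$ be large.

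\medskip\noindent\emph{(a)} Put $s=\lceil p^{-1/2}\rceil$ and
$k=\lfloor n/(5s)\rfloor$. Fix pairwise disjoint $s$-element sets
$X_1,\dots,X_k$ and $Y_1,\dots,Y_k$. The $k^2$ events that exactly one edge joins
$X_i$ to $Y_j$ are independent. Each has probability
$s^2p(1-p)^{s^2-1}=1/e+o(1)$. By the Chernoff bound, the probability that fewer
than $k^2/10$ of them occur is $e^{-\Omega(k^2)}$. The sets can be chosen in at
most $n^n$ ways, and $k^2=\Theta(n^{2-1/d})$ grows faster than $n\log n$. So with
probability tending to one, for every choice of the sets, some $X_i$ is joined by
exactly one edge to each of at least $k/10$ sets $Y_j$.

Take any contraction sequence, and call a part \emph{large} if it has at least
$s$ vertices. Stop when the large parts first cover at least $n/2$ vertices. They
then cover fewer than $n/2+2s$. A large part of size $z$ contains at least
$z/(2s)$ disjoint $s$-element sets, so we can choose disjoint $X_1,\dots,X_k$,
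each inside a large part. The other parts can be gathered greedily into at least
$k$ disjoint groups, each with between $s$ and $2s$ vertices. Choose $Y_j$ inside
the $j$-th group.

If exactly one edge joins $X_i$ to $Y_j$, then its end in $Y_j$ has both a
neighbor and a non-neighbor in $X_i$. So the part containing $X_i$ is mixed with
a part of the $j$-th group. The width is therefore at least
$k/10=\Omega(n^{1-1/(2d)})$.

\medskip\noindent\emph{(b)} Put $r=\lfloor d\rfloor+1$ and
$C=\max(e^2,\,6d/(r-d))$. A set of size $m\ge n^{1/d}$ carries at most
$n\le m^d$ traces, so consider a set $A$ of size $1\le m<n^{1/d}$. Each vertex
outside $A$ has at least $r$ neighbors in $A$ with probability at most $(mp)^r$,
independently. Put $t=\lceil Cm^d\rceil$. Since $n(mp)^r=m^d(mp)^{r-d}$, the
probability that there are $t$ such vertices is at most
\[
 \Big(\frac{e\,n\,(mp)^r}{t}\Big)^t\ \le\ \big(e^{-1}(mp)^{r-d}\big)^t .
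\]
If $m\le n^{1/(2d)}$, this is at most $n^{-(r-d)t/(2d)}\le n^{-3m}$. Otherwise
$m^{d-1}\ge3\ln n$, and it is at most $e^{-t}\le n^{-3m}$. There are at most
$n^m$ choices of $A$. So with probability tending to one, every such $A$ has at
most $Cm^d$ outside vertices with at least $r$ neighbors in it. The vertices of
$A$ contribute at most $m$ further traces, and at most $(m+1)^{r-1}\le2^rm^d$
traces have size less than $r$. Thus $c=C+1+2^r$ works.

\medskip\noindent\emph{(c)} Put $k=d+4\ge6$ and $M=\binom k3-k$. If a $k$-element
set $A$ is shattered, then its subsets of size $k-3$ are the traces of
$\binom k3$ distinct vertices. At least $M$ of these vertices lie outside $A$. So
the probability that some $k$-element set is shattered is
\[
 \Oh_d\big(n^k\,(n\,p^{k-3})^M\big)=\Oh_d\big(n^{k-M/(k-4)}\big).
\]
This tends to zero, because $M-k(k-4)=k(k-4)(k-5)/6>0$.
\end{proof}

\end{document}
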